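# Every projective dimension is attained by a topology on the integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the finite projective dimensions of topological abelian groups, taken relative to extensions with continuous sections, are unbounded, even when the underlying group is $\mathbb Z$.

In fact, for every infinite abelian group $\Gamma$ and every $n\in\{1,2,\dots,\infty\}$, we construct a Hausdorff group topology on $\Gamma$ of projective dimension exactly $n$. Finite values above $1$ cannot occur for metrizable or locally compact groups: such a group has finite projective dimension only if it is discrete.

## 1. Introduction and conventions

Free abelian topological groups supply enough projectives for the extensions of topological abelian groups that have a continuous section. The resulting projective dimension is $0$ or $1$ on discrete groups. Our aim is to determine all the values it takes once topologies are admitted, and to do so for each underlying group separately. On an infinite abelian group, each of $1,2,\dots,\infty$ occurs, and $0$ occurs precisely when the group is free (Theorem 4.1). In particular, the finitistic dimension of the category, that is, the supremum of its finite projective dimensions, is infinite.

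The classical groups, by contrast, obey a dichotomy. A metrizable or locally compact abelian group is either discrete or of infinite projective dimension (Theorem 3.2).

The problem goes back to Nummela [8], who asked whether the dimension can exceed $1$. Mack, Morris and Ordman [7, Corollaries 3 and 4] stated that it is at most $1$ for every abelian $k_\omega$-group. The recent paper [10, Remark 10 and Section 11] points out that only the non-abelian analogue of this statement is proved in [7, 8], and records Nummela's question as open, even for compact groups. Our results show that the abelian statement is false: for finite $n$, the topologies we put on $\mathbb Z$ are $k_\omega$.

Several ingredients are borrowed. The basic examples are the top compactly supported cohomology groups of products of trees, and their resolutions are controlled by the familiar isoperimetric inequality for a tree. They are transferred to other groups by a sparse choice of generators, as in the theory of $T$-sequences of Protasov and Zelenyuk [9]. Section 3 adapts the comparison of grade and projective dimension from commutative algebra. It uses the idempotent ultrafilters known from the Galvin–Glazer proof of Hindman's theorem [6].

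*Notation and terminology.* All groups are abelian, and all group topologies are Hausdorff. A continuous homomorphism $\pi\colon G\to H$ is *weakly split* if $\pi\sigma=\mathrm{id}_H$ for some continuous map $\sigma\colon H\to G$. We apply the same term to the sequence $0\to\ker\pi\to G\to H\to0$. A group is *projective* if continuous homomorphisms out of it lift along weakly split homomorphisms.

Let $F(X)$ be the free abelian topological group on a Tychonoff space $X$; algebraically it is free on $X$. It is projective, and the canonical map $F(G)\to G$ is weakly split. Thus the projectives are the retracts of the groups $F(X)$.

Resolutions are spliced from weakly split sequences, and $\operatorname{pd}G$ is the least length of a projective resolution of $G$. The groups $\operatorname{Ext}^i(G,M)$ are computed from such resolutions, and the usual relative homological algebra applies [3]. In particular, a weakly split sequence $0\to N\to G\to H\to 0$ gives
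$$\operatorname{pd}G\le\max(\operatorname{pd}N,\operatorname{pd}H),\qquad \operatorname{pd}H\le\max(\operatorname{pd}G,\operatorname{pd}N+1).\tag{1}$$

A *norm* on a group $M$ is a symmetric subadditive function $M\to\mathbb Z_{\ge0}$ that vanishes only at $0$. Quotients carry the quotient norm. The group $M^{(S)}$ of finitely supported functions $S\to M$ carries the norm $\|x\|=\sum_s\|x(s)\|$. A family in a topological group is *null* if each neighborhood of $0$ contains all but finitely many of its members.

*Background on free topological groups.* A *$k_\omega$-decomposition* of a Hausdorff space is a cover by compact sets $K_1\subseteq K_2\subseteq\cdots$ such that a set is closed whenever its intersection with each $K_r$ is closed. Every compact set then lies in some $K_r$. Closed subspaces and Hausdorff quotients inherit decompositions, by intersections and by images respectively [4].

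For a countable set $S$, let $P(S)$ be $\mathbb Z^{(S)}$ with the finest group topology in which the basis $S$ is a null family. This is Graev's free abelian group on the pointed compact space $S\cup\{0\}$. Continuous homomorphisms $P(S)\to G$ correspond to null families in $G$ indexed by $S$, and $P(S)$ is projective.

A subset of a space $X$ is *functionally bounded* if every continuous real function on $X$ is bounded on it. We shall use the following known facts.

**Theorem 0.** (See [5] for (a), and [1] and [2, Sections 6.10 and 7.5] for (b) and (c).)

**(a)** *The balls $B_r=\{x:\|x\|\le r\}$ form a $k_\omega$-decomposition of $P(S)$.*

**(b)** *The sum of two functionally bounded subsets of a topological group is functionally bounded.*

**(c)** *A subset of $F(X)$ is functionally bounded if and only if its elements have bounded word length and the union of their supports is functionally bounded in $X$.*

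Since $B_r$ is compact and the coordinate functions are continuous, $B_r$ has the topology of pointwise convergence.

## 2. Syzygies of countable groups

Write $K'$ for the set of non-isolated points of a compact space $K$. The *height* of $K$ is the number of iterations of $K\mapsto K'$ needed to reach the empty set. We call a topological group *thin* if it is countable and has a $k_\omega$-decomposition into sets of finite height.

The groups $P(S)$ are thin. Indeed, an element of norm $r$ is isolated in $B_r$, so $B_r'\subseteq B_{r-1}$. Closed subgroups of thin groups are clearly thin.

Recall that a countable compact Hausdorff space is metrizable and zero-dimensional, and hence retracts onto each of its nonempty closed subsets. A continuous map $\pi$ from such a space $K$ to a Hausdorff space satisfies $\pi(K)'\subseteq\pi(K')$. Therefore Hausdorff quotients of thin groups are thin as well.

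**Proposition 2.1.** *Let $\pi\colon G\to H$ be a continuous homomorphism of thin groups. Suppose that every compact subset of $H$ lies in the image of a compact subset of $G$. Then $\pi$ is weakly split. In particular, $G\to G/N$ is weakly split for every closed subgroup $N$.*

*Proof.* We first lift a countable null family $(h_j)$ in $H$ to a null family in $G$. Choose lifts $c_j$ in a compact set $C\ni0$, fix a metric on $C$, and let $c_j'$ be a point of $C\cap\ker\pi$ nearest to $c_j$. Every sequence of distinct indices has a subsequence along which $c_j$ converges, say to $c$. Then $\pi(c)=0$, so $c_j'$ also converges to $c$ along this subsequence. Hence $(c_j-c_j')$ is a null family lifting $(h_j)$.

Next we find a continuous section over any compact set $K\subseteq H$, by induction on its height. For finite $K$ there is nothing to prove. Otherwise, let $\sigma$ be a continuous section over $K'$. Fix a metric on $K$, and let $\rho(y)$ be a point of $K'$ nearest to $y\in K$. The map $\rho$ is continuous, because $\operatorname{dist}(\rho(y),y_0)\le2\operatorname{dist}(y,y_0)$ for $y_0\in K'$ and all other points are isolated.

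Any sequence of distinct points of $K$ has a subsequence converging to a point of $K'$. Therefore $(y-\rho(y))_{y\in K\setminus K'}$ is a null family. Lift it to a null family $(g_y)$, and put $g_y=0$ for $y\in K'$. Then $y\mapsto\sigma(\rho(y))+g_y$ is a continuous section over $K$.

Finally, let $(K_r)$ be a $k_\omega$-decomposition of $H$ into nonempty sets. Given a continuous section $\sigma_r$ over $K_r$, choose a continuous section $\tau$ over $K_{r+1}$ and a retraction $\rho\colon K_{r+1}\to K_r$. Since $\sigma_r-\tau$ takes values in $\ker\pi$, the map $\tau+(\sigma_r-\tau)\rho$ is a section over $K_{r+1}$ that extends $\sigma_r$. The union of the sections so obtained is continuous on $H$. ∎

Consider a complex $0\to C_n\to\cdots\to C_0$ with $C_i=P(S_i)$ and differential $d$. We call it *tight* if the following conditions hold.

- In the matrix of each differential, the columns have bounded norm and each row has finitely many nonzero entries.
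- The complex is exact in positive degrees.
- There is an integer $c\geq 1$ such that every boundary $z$ has the form $dx$ with $\|x\|\le c\|z\|$.

By the first condition, the top differential has a transpose $d^{\,t}\colon\mathbb Z^{(S_{n-1})}\to\mathbb Z^{(S_n)}$, where $S_{-1}=\varnothing$. Put
$$A(C)=C_0/dC_1,\qquad T(C)=\operatorname{coker}d^{\,t}.$$

**Proposition 2.2.** *Let $C$ be a tight complex of length $n$. Then $A(C)$ is a thin group, the balls of its quotient norm form a $k_\omega$-decomposition, and $C$ is a projective resolution of $A(C)$. If $T(C)\ne0$, then $\operatorname{pd}A(C)=n$.*

*Proof.* The columns of each differential lie in one ball and tend to zero pointwise, so $d$ is continuous. The set $dC_{i+1}\cap B_r=d(B_{cr})\cap B_r$ is compact for each $r$. Hence $dC_{i+1}$ is closed in $C_i$, and each of its compact subsets lies in the image of a ball.

By Proposition 2.1, the maps $C_{i+1}\to dC_{i+1}$ and $C_0\to A(C)$ are weakly split. This proves the first assertions.

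A null family in the discrete group $\mathbb Z$ has finite support, so $\operatorname{Hom}(P(S),\mathbb Z)=\mathbb Z^{(S)}$. Consequently $\operatorname{Ext}^n(A(C),\mathbb Z)=T(C)$, and the last assertion follows. ∎

## 3. An obstruction to finite resolutions

In this section we retain only the bounded sets of a group. A *bornology* on a set is a family of subsets, called bounded, which contains the finite sets and is closed under subsets and finite unions. In a *bornological group*, sums and negatives of bounded sets are also bounded. Morphisms are the homomorphisms that map bounded sets to bounded sets.

An exact sequence $0\to N\to G\to H\to0$ is *strict* if $N$ has the induced bornology and the bounded subsets of $H$ are exactly the images of those of $G$. If $X$ is a set with a bornology, the *free* bornological group $\mathbb Z[X]$ has as bounded sets those of bounded word length and bounded support. A *strict resolution* is a resolution by retracts of free bornological groups, spliced from strict sequences.

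By Theorem 0(b), the functionally bounded sets make every topological group a bornological group. A weakly split sequence becomes strict. Indeed, the section $\sigma$ lifts bounded sets, and the continuous retraction $g\mapsto g-\sigma\pi(g)$ of $G$ onto $N$ shows that $N$ has the induced bornology; here we normalize $\sigma(0)=0$. By Theorem 0(c), a projective resolution therefore becomes a strict resolution.

Let $\mathcal U$ be an ultrafilter on some index set. For a set $X$ with a bornology, let $X^{\mathcal U}$ consist of the $X$-valued functions with bounded range, modulo equality almost everywhere. Its bounded sets are the subsets of the sets $B^{\mathcal U}$ with $B\subseteq X$ bounded.

On bornological groups this is an additive functor. It preserves strict exact sequences, as one sees by lifting values pointwise within a bounded set. Moreover,
$$\mathbb Z[X]^{\mathcal U}=\mathbb Z[X^{\mathcal U}].\tag{2}$$
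To see this, note that a function whose values have length at most $r$ and support in $B$ agrees almost everywhere with a signed sum of at most $r$ functions into $B$. Also, finitely many distinct elements of $X^{\mathcal U}$ have distinct values almost everywhere, and so are linearly independent. It follows that ultrapowers preserve strict resolutions.

We now fix a particular ultrafilter. Let $\mathrm{FIN}$ be the semigroup of nonempty finite subsets of $\mathbb N$ under union. The ultrafilters containing all the sets $\{I:\min I>k\}$ form a nonempty closed subsemigroup of $\beta\mathrm{FIN}$. By Ellis's theorem [6, Theorem 2.5], this compact right topological semigroup has an idempotent $\mathcal U$.

For several variables, "almost all $(I,J,\dots)$" means "for $\mathcal U$-almost all $I$, for $\mathcal U$-almost all $J$, …". This defines ultrafilters $\mathcal U^{\otimes m}$ on $\mathrm{FIN}^m$. Idempotence says that $(I,J)\mapsto I\cup J$ carries $\mathcal U^{\otimes2}$ to $\mathcal U$. Note also that almost all pairs $(I,J)$ are disjoint.

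Put $\Phi^0G=G^{\mathcal U}$ and $\Phi^1G=G^{\mathcal U^{\otimes2}}$, and define a natural morphism $\delta\colon\Phi^0G\to\Phi^1G$ by
$$(\delta y)(I,J)=y(I)-y(I\cup J)+y(J).$$

**Proposition 3.1.**

**(a)** *If $G$ is a retract of a free bornological group, then $\delta\colon \Phi^0G\to\Phi^1G$ has a bounded left inverse.*

**(b)** *Suppose that a bornological group $G$ contains an infinite sequence whose nonempty finite subsums are all nonzero and form a bounded set. Then $G$ has no strict resolution of finite length.*

*Proof.* (a) By naturality we may assume $G=\mathbb Z[X]$. For $y\in X^{\mathcal U}$, let $ly$, $my$ and $ry$ be the elements of $X^{\mathcal U^{\otimes2}}$ represented by $y(I)$, $y(I\cup J)$ and $y(J)$. Each of the maps $l,m,r$ is injective. We show that if the sets $\{ly,my,ry\}$ and $\{lz,mz,rz\}$ meet, then $y=z$. Up to symmetry, three cases remain.

If $ly=rz$, fixing a suitable $I$ shows that $z$ is constant almost everywhere. Then $y$ is the same constant.

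If $ly=mz$, substitute $(I\cup J,L)$ and $(I,J\cup L)$ for the two variables. Both substitutions carry $\mathcal U^{\otimes3}$ to $\mathcal U^{\otimes2}$, so almost everywhere
$$y(I\cup J)=z(I\cup J\cup L)=y(I).$$
Thus $my=ly=mz$, and $y=z$.

If $ry=mz$, the same substitutions give $y(L)=z(I\cup J\cup L)=y(J\cup L)$. Thus $my=ry=mz$, and again $y=z$.

In view of (2), we can therefore define $s\colon\Phi^1G\to\Phi^0G$ by sending each of $ly,my,ry$ to $y$, and all other basis elements to $0$. If one of $ly,my,ry$ takes values in a set $B$ almost everywhere, so does $y$. Hence $s$ is bounded. Finally, $s\delta y=y-y+y=y$.

(b) For a finite cochain complex $Q$ of bornological groups, let $\Phi Q$ be the total complex of $\delta\colon\Phi^0Q\to\Phi^1Q$, with $\Phi^\varepsilon Q^i$ in degree $i+\varepsilon$. This operation preserves homotopy equivalences.

Suppose that $Q$ lies in degrees $\ge a$ and consists of retracts of free bornological groups. By (a), $\delta$ is split injective in each degree. So $\Phi Q$ is homotopy equivalent to the cokernel of $\delta$, shifted up by one degree. That complex lies in degrees $\ge a+1$, and again consists of retracts of free bornological groups.

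Now assume that $G$ has a strict resolution $Q$, placed in degrees $-n,\dots,0$, and put $m=n+1$. Write $\Psi$ for the $m$-th iterate of $\Phi$. By the preceding paragraph, $H^0(\Psi Q)=0$.

The operation $\Psi$ is the totalization of a cube of functors $\Phi^{\varepsilon_1}\cdots\Phi^{\varepsilon_m}$, each of which preserves strict exact sequences. Hence $\Psi Q\to\Psi G$ induces isomorphisms in cohomology, and $H^0(\Psi G)=0$.

On the other hand, $H^0(\Psi G)$ consists of the elements of $G^{\mathcal U^{\otimes m}}$ that are killed by $\delta$ in each of the $m$ variables. Reindex the given sequence as $(g_i)_{i\in\mathbb N^m}$, and put
$$y(I_1,\dots,I_m)=\sum_{i\in I_1\times\cdots\times I_m}g_i .$$
This function is bounded and nowhere zero. It is additive on disjoint unions in each variable, so it represents a nonzero element of $H^0(\Psi G)$. This is a contradiction. ∎

**Theorem 3.2.** *If a topological abelian group $G$ has a non-discrete subgroup that is metrizable or locally compact, then $\operatorname{pd}G=\infty$.*

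*Proof.* Let $H$ be such a subgroup. In the metrizable case, let $U_1\supseteq U_2\supseteq\cdots$ be a base of open neighborhoods of $0$ in $H$. In the locally compact case, let all $U_k$ equal one relatively compact open neighborhood of $0$ in $H$.

For each $k$, choose $g_{k1},\dots,g_{kk}\in H$ whose nonempty subsums lie in $U_k\setminus\{0\}$. This can be done one element at a time: each new element need only lie in a certain neighborhood of $0$ and avoid a finite set. In either case, all these subsums lie in a single compact set $K\ni0$.

Take a nonprincipal ultrafilter $\mathcal V$ on $\mathbb N$, and let $g_i\in G^{\mathcal V}$ be represented by $k\mapsto g_{ki}$ for $k\ge i$. The nonempty finite subsums of $(g_i)$ are nonzero and lie in $K^{\mathcal V}$. A finite projective resolution of $G$ would yield a finite strict resolution of $G^{\mathcal V}$, contrary to Proposition 3.1(b). ∎

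## 4. The examples

We describe an operation on tight complexes that raises the length by one and leaves $T(C)$ unchanged. Iterating it produces groups of each finite projective dimension. We then transfer these dimensions to a prescribed underlying group.

Let $V$ be the set of finite words in the letters $0$ and $1$, and let $E$ be the set of nonempty words. For $v\in E$, let $v^-$ be $v$ with its last letter removed. Thus $V$ and $E$ index the vertices and edges of the rooted binary tree. For a normed group $M$, define
$$\partial\colon M^{(V)}\to M^{(E)},\qquad(\partial x)(v)=x(v)-x(v^-).$$
Every vertex has two successors, so
$$2\|x\|=\sum_{v\in E}\|x(v^-)\|\le\|x\|+\|\partial x\|.$$
Together with the triangle inequality, this gives
$$\|x\|\le\|\partial x\|\le3\|x\|.\tag{3}$$
It is essential that (3) holds for every normed group of coefficients.

Given a tight complex $C$ of length $n$, define a complex $C^+$ of length $n+1$ by
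$$C_i^+=C_i^{(E)}\oplus C_{i-1}^{(V)},\qquad d^+(y,x)=(dy+\partial x,\,-dx),$$
where $d$ acts coordinatewise. We topologize $C_i^+$ as $P\bigl((S_i\times E)\sqcup(S_{i-1}\times V)\bigr)$. Writing $A=A(C)$, we have an identification of normed groups
$$A(C^+)=A^{(E)}/\partial A^{(V)}.$$

**Claim 1.** The complex $C^+$ is tight, and $T(C^+)\cong T(C)$.

*Proof.* The condition on matrices is inherited from $d$ and $\partial$. Let $c$ be the constant for $C$, and let a bar denote coordinatewise reduction from $C_0$ to $A$.

Let $(y,x)\in C_i^+$ be a cycle with $i\ge1$. Every coordinate of $x$ is a boundary in $C$. For $i\ge2$ this follows from $dx=0$. For $i=1$, the equation $dy+\partial x=0$ gives $\partial\bar x=0$, and so $\bar x=0$ by (3).

Hence $x=dx'$ with $\|x'\|\le c\|x\|$. Then $y+\partial x'$ is a cycle of positive degree, so $y+\partial x'=dy'$ with
$$\|y'\|\le c\,(\|y\|+3c\|x\|).$$
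We obtain $(y,x)=d^+(y',-x')$. This proves both exactness and the norm estimate in positive degrees.

Now let $z\in C_0^+$ be a boundary. Then $\bar z=\partial a$ for some $a\in A^{(V)}$, and (3) gives $\|a\|\le\|z\|$. Lift $a$ to an element $x\in C_0^{(V)}$ of the same norm. The element $z-\partial x$ has norm at most $4\|z\|$, and its coordinates are boundaries. So it equals $dy$ with $\|y\|\le4c\|z\|$. Thus $z=d^+(y,x)$, with the required bound.

Finally, the top differential of $C^+$ is $x\mapsto(\partial x,-dx)$. Transposing it gives
$$T(C^+)=T(C)\otimes\operatorname{coker}\bigl(\partial^{\,t}\colon\mathbb Z^{(E)}\to\mathbb Z^{(V)}\bigr).$$
Since $\partial^{\,t}v=v-v^-$ and the tree is connected, the second factor is $\mathbb Z$. ∎

**Claim 2.** There is an isomorphism of abstract groups $(\lambda_v)_{v\in V}\colon A(C^+)\to A^{(V)}$ such that $\|\lambda_v(a)\|\le\|a\|$ for all $v$ and $a$.

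*Proof.* For $y\in A^{(E)}$ put
$$\lambda_v(y)=\sum_{j\ge0}y(v10^j)-\sum_{j\ge0}y(v00^j).$$
If $y=\partial x$, both sums telescope to $-x(v)$. So $\lambda_v$ is defined on $A(C^+)$. It does not increase norms, because the words that occur in the formula are distinct.

Modulo $\partial A^{(V)}$, a value placed at a word $v0$ can be replaced by values at $v$ and $v1$, the former being omitted when $v$ is empty. By induction on word length, every class has a representative $y$ supported on words ending in $1$. For such $y$ we have $\lambda_v(y)=y(v1)$, and bijectivity follows. ∎

We apply the operation to two kinds of initial complexes. The first is $\mathbb Z$ in degree $0$, for which $A(C)=T(C)=\mathbb Z$. The second is $\mathbb Z\xrightarrow{p}\mathbb Z$ in degrees $1$ and $0$, where $p$ is prime; here $A(C)=T(C)=\mathbb Z/p$. Both are tight. Iterate $C\mapsto C^+$ until the length is $n$, and denote the resulting groups $A(C)$ by $A_n$ and $A_{n,p}$ respectively.

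**Claim 3.** Let $A=A_n$ with $n\ge1$, or $A=A_{n,p}$ with $n\ge2$. Then $A$ is thin and $\operatorname{pd}A=n$. Moreover, $A$ has a basis $b_1,b_2,\dots$, over $\mathbb Z$ or $\mathbb Z/p$ respectively, such that each subgroup $W_i=\langle b_1,\dots,b_i\rangle$ meets each ball $K_r=\{a\in A:\|a\|\le r\}$ in a finite set.

*Proof.* The first assertion follows from Claim 1 and Proposition 2.2. Repeated use of Claim 2 provides a countably infinite basis. For $A_n$, every coordinate of an element $a$ in this basis has absolute value at most $\|a\|$, so $W_i\cap K_r$ is finite. For $A_{n,p}$, the groups $W_i$ are themselves finite. ∎

Now let $\Gamma$ be an infinite abelian group, for the moment with the discrete topology. We choose $A$ and a countably infinite subgroup $\Gamma_0\subseteq\Gamma$ as follows.

- If $\Gamma$ has unbounded exponent, let $n\ge1$ and $A=A_n$. Choose $\Gamma_0$ of unbounded exponent.
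- If $\Gamma$ has bounded exponent, then $\{\gamma\in\Gamma:p\gamma=0\}$ is infinite for some prime $p$. Choose $\Gamma_0$ inside this subgroup, and let $n\ge2$ and $A=A_{n,p}$.

Dividing $A\times\Gamma$ by the graph of a homomorphism $A\to\Gamma$ returns the abstract group $\Gamma$. If the graph is discrete, it is too small homologically to affect the dimension $n$. It remains to find such a graph.

**Claim 4.** There is a homomorphism $\varphi\colon A\to\Gamma_0$ of abstract groups whose graph $N$ is closed and discrete in $A\times\Gamma$.

*Proof.* Write $\Gamma_0$ as the union of finite sets $D_1\subseteq D_2\subseteq\cdots$, and put $W_0=0$. We choose the elements $\varphi(b_i)$ successively so that
$$\varphi(a)\notin D_i\qquad\text{for all }a\in K_i\cap(W_i\setminus W_{i-1}).\tag{4}$$
By Claim 3, this requires $x=\varphi(b_i)$ to violate finitely many equations $c_jx=\gamma_j$. Here each $c_j$ is nonzero, in $\mathbb Z$ or in $\mathbb Z/p$ respectively.

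In the case of bounded exponent, each equation has just one solution in the infinite group $\Gamma_0$. In the other case, let $c$ be the product of the $c_j$. All solutions lie in finitely many cosets of the kernel of multiplication by $c$. That kernel has infinite index, since $c\Gamma_0$ is infinite. So $\varphi(b_i)$ can be chosen in both cases.

If $a\in K_r$ and $\varphi(a)\in D_r$, then (4) forces $a\in W_{r-1}$. Hence $N\cap(K_r\times D_r)$ is finite for each $r$. The sets $K_r\times D_r$ form a $k_\omega$-decomposition of $A\times\Gamma_0$, so every subset of $N$ is closed in $A\times\Gamma_0$. The latter is open and closed in $A\times\Gamma$, and the claim follows. ∎

Put $G=(A\times\Gamma)/N$. The map $(a,\gamma)\mapsto\gamma-\varphi(a)$ identifies $G$ with $\Gamma$ as an abstract group, and so defines a Hausdorff group topology on $\Gamma$.

By Proposition 2.1, the quotient map has a continuous section over the open subgroup $(A\times\Gamma_0)/N$. Translating this section to the other cosets shows that
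$$0\to N\to A\times\Gamma\to G\to0$$
is weakly split.

The middle term has dimension $n$, by Claim 3 and because the discrete group $\Gamma$ has dimension at most $1$. The discrete group $N$ is free in the case of unbounded exponent, and has dimension $1$ in the other case. In both cases $\operatorname{pd}N<n$. The two inequalities in (1) now give $\operatorname{pd}G=n$.

A few values remain.

- An infinite group of bounded exponent has dimension $1$ in its discrete topology.
- A projective group is algebraically a subgroup of a free abelian group, and hence free. Conversely, a free group is projective in its discrete topology.
- To obtain the value $\infty$, embed the countably infinite group $\Gamma_0$ in $(\mathbb R/\mathbb Z)^{\mathbb N}$ by means of characters. The induced topology is metrizable, and it is non-discrete because discrete subgroups of compact groups are finite. Declare $\Gamma_0$ open in $\Gamma$, and apply Theorem 3.2.

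We have proved the following.

**Theorem 4.1.** *Let $\Gamma$ be an infinite abelian group. For every $n\in\{1,2,\dots,\infty\}$, there is a Hausdorff group topology on $\Gamma$ of projective dimension exactly $n$. There is one of projective dimension $0$ if and only if $\Gamma$ is free.*

**Remark.** For $\Gamma=\mathbb Z$ and $1\le n<\infty$, we may take $\Gamma_0=\Gamma$. The resulting group is thin, and in particular $k_\omega$. Being a quotient of $P(S)\times\mathbb Z$ for a countable set $S$, it carries the finest group topology in which one particular sequence of integers tends to zero. Thus the finite projective dimensions are already unbounded among the $T$-sequence topologies on $\mathbb Z$.
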